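# Almost sure scattering for the cubic Schrödinger equation on $\mathbb R^3$ with large random data and no symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing cubic Schrödinger equation on $\mathbb R^3$, whose scaling-critical space is $\dot H^{1/2}$. The initial datum is the unit-scale Wiener randomization of an arbitrary $f\in H^S$. We prove that for $S>\frac25$ the solution is almost surely global and scatters. No smallness, symmetry, angular regularity or spatial decay is assumed.

The proof extends to large solutions the probabilistic–deterministic bilinear estimate of Casteras, Földes and Uraltsev. We combine this extension with a space-time bound of Serre's type, which we show to be stable under forcing.

## 1. Introduction

We study the long-time behavior of solutions to

$$
(i\partial_t+\Delta)u=F(u):=|u|^2u\quad\text{on }\mathbb R\times\mathbb R^3 .\tag{1.1}
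$$

Solutions are understood in the sense of Duhamel's formula. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{1/2}$ norm of the datum. Su and Zhao [SZ] recently proved that every datum in $H^S$ with $S>\frac12$ gives a global scattering solution. For $S<\frac12$ the problem is ill-posed [CCT].

Randomization restores a good local theory. Casteras, Földes and Uraltsev [CFU] proved almost sure local existence for all $S>0$, and scattering for small data. They do not treat large data, for which scattering below $H^{1/2}$ had been established for randomizations of radial functions [Cam, SSW1]. Our main result removes the symmetry assumption.

**Theorem 1.1** (Almost sure scattering). *Let $\frac25<S\le1$ and $f\in H^S(\mathbb R^3)$, and let $f^\omega$ be the randomization (1.3). The following statements hold almost surely.*

1. *Equation (1.1) has a unique solution $u\in C(\mathbb R;L^2)\cap L^5(\mathbb R\times\mathbb R^3)$ with $u(0)=f^\omega$.*
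2. *We have $u-e^{it\Delta}f^\omega\in C(\mathbb R;H^1)$, and there are $u_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}(f^\omega+u_\pm)\|_{H^1}=0 .
$$
3. *The smooth solutions with data $P_{\le N}f^\omega$ converge to $u$ in $L^\infty(\mathbb R;H^S)$ as $N\to\infty$ through dyadic values.*

The exponent $\frac25$ is also below the radial thresholds of [Cam, SSW1], the lowest of which is, to our knowledge, $\frac{17}{40}$. We do not claim that it is sharp, and we prove nothing for $S\le\frac25$. The first Picard correction in general has only $3S$ derivatives [SSW1, CFU], so statement 2 should not be expected for $S<\frac13$.

We deduce Theorem 1.1 from a deterministic theorem and a probabilistic one. They are linked by the following notion.

**Definition 1.2.** A function $f\in L^2$ is *tame* if there is $\epsilon\in(0,\frac12]$ with the following property. Put $z_N=P_Ne^{it\Delta}f$, and let $Z_N$ stand for either $z_N$ or $N^{-2}\Delta z_N$. For all large dyadic $N$:

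* **(A1)** $\|Z_N\|_{L^q_tL^r_x}\le N^{-2/5-\epsilon}$ whenever $q,r\in[2,\infty]$ and $\frac2q+\frac3r\le\frac32$.
* **(A2)** There are free solutions $\phi_k$, indexed by $k\in\mathbb Z^3$ with $\frac N2-1\le|k|\le2N+1$, with Fourier support in $\{|\xi-k|\le1\}$, and there is a function $r_N$, such that
$$
|Z_N|\le\Big(\sum_k|\phi_k|^2\Big)^{1/2}+r_N,\qquad
\Big(\sum_k\|\phi_k(0)\|_{L^2}^2\Big)^{1/2}\le N^{-2/5-\epsilon},\qquad
\|r_N\|_{L^2_tL^6_x}\le N^{-2}.\tag{1.2}
$$

**Theorem 1.3** (Deterministic bounds). *Let $f$ be tame, and let $u^{(n)}$ solve (1.1) with datum $P_{\le2^n}f$. Then*

$$
\sup_n\Big(\|u^{(n)}\|_{L^5(\mathbb R\times\mathbb R^3)}+\|u^{(n)}-e^{it\Delta}P_{\le2^n}f\|_{L^\infty_tH^{21/20}_x}\Big)<\infty .
$$

**Theorem 1.4** (Probabilistic estimates). *If $f\in H^S$ with $\frac25<S\le1$, then $f^\omega$ is almost surely tame.*

### 1.1. The unit-scale Wiener randomization

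Let $\chi\ge0$ be smooth and supported in the unit ball, with $\sum_{k\in\mathbb Z^3}\chi(\cdot-k)=1$. Let $Q_k$ be the Fourier multiplier with symbol $\chi(\xi-k)$. Given i.i.d. complex random variables $g_k$ with mean zero and finite moments of all orders, set

$$
f^\omega=\sum_{k\in\mathbb Z^3}g_k(\omega)Q_kf .\tag{1.3}
$$

Then $f^\omega\in H^S$ almost surely. For Gaussian $g_k$ there is no gain of Sobolev regularity.

### 1.2. Motivation and history

The study of the Schrödinger equation with supercritical random data goes back to Bourgain's work on the torus [B1]. On Euclidean space, Bényi, Oh and Pocovnicu [BOP] obtained local solutions and small data scattering. Their global result for large data is conditional on an a priori bound for the nonlinear part of the solution.

For the cubic equation on $\mathbb R^4$, such a bound was proved for radial $f$ by Killip, Murphy and Visan [KMV] and by Dodson, Lührmann and Mendelson [DLM]. Camps [Cam] and Shen, Soffer and Wu [SSW1] then treated radial $f$ for (1.1); these two papers are the closest to ours. Radial symmetry provides a gain of derivatives for the free wave in norms of type $L^2_tL^\infty_x$. For general $f$, Galilean invariance rules out such a gain. For energy-critical equations, it has been recovered by changing the randomization [Sp, SSW2].

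We keep the standard randomization and take the gain from a product estimate instead, following [CFU]. There, directional space-time norms show that a randomized wave behaves like a wave with Fourier support of unit size. As a consequence, its product with a lower-frequency function gains half a derivative in $L^2_{t,x}$.

### 1.3. Outline of the paper

We use the high–low decomposition of [B2, CO, SSW1] and a joint bootstrap for energy and Morawetz quantities, as in [DLM, KMV]. Write $u=v+z$, where $z$ is the free evolution of the frequencies above $N_0$. We want to show that the energy of $v$ stays below $E=N_0^{6/5}$. The worst energy increment is

$$
N^2\iint|v_{\rm low}|^2\,|v_{\rm high}|\,|z_N|\,dx\,dt,\qquad N\approx E .
$$

Two estimates control it.

The first is the half-derivative gain for $v_{\rm low}z_N$. In [CFU] the low-frequency factor is placed in a directional maximal norm. For a large solution this norm is controlled only on short intervals, and summing over the intervals destroys the gain. Proposition 3.1 recovers the gain globally in time, at the cost of essentially only the mass of $v$. It starts from the interaction Morawetz identity for two solutions [CKSTT, PV].

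The second concerns $v_{\rm high}$, whose Strichartz norms cost a power of $\|v\|_{L^5_{t,x}}^5$. The interaction Morawetz estimate bounds this quantity by $E^{3/2}$, which is too large. Proposition 3.3 leads to the bound $E^{5/6}$.

Proposition 3.3 is an analogue of Serre's estimate for gases [Se], and we claim no novelty for the use of a Monge–Ampère multiplier. The sign of the dispersive term comes from differentiating the Monge–Ampère equation twice, as in [Caf, Ko]. The difficulty here is that this multiplier needs exact local conservation of mass, which fails for $v$. We restore it by adding auxiliary free waves that absorb the forcing.

**Organization.** Section 2 collects linear facts, and Section 3 proves the two estimates above. Section 4 contains the product estimates. Theorems 1.3, 1.4 and 1.1 are proved in Sections 5, 6 and 7, respectively.

### 1.4. Notation

* $P_{\le L}$ has symbol $\chi_0(\xi/L)$, where $\chi_0$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$.
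* $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for dyadic $K\ge2$. We write $g_K$, $g_{\le L}$, $g_{>L}$ for the corresponding projections of $g$.
* $\|g\|_{\mathcal B}=\sum_KK^{1/2}\|g_K\|_{L^2}$ is the $B^{1/2}_{2,1}$ norm.
* A *free solution* is a function $e^{it\Delta}\phi(0)$.
* A *smooth solution* belongs to $C^1_tH^m_x$ for all $m$. Data in $\bigcap_mH^m$ give global smooth solutions of (1.1) [GV].

## 2. The linear evolution

For an interval $I$, put

$$
\|g\|_{\mathcal S(I)}=\|g\|_{L^\infty_tL^2_x(I\times\mathbb R^3)}+\|(i\partial_t+\Delta)g\|_{L^{10/7}(I\times\mathbb R^3)}.
$$

We use the Strichartz estimates [KT] and Bourgain's bilinear estimate [B2] in the following form; see [KV] for the version with a forcing term.

**Lemma 2.1.** *Let $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$, and let $L\le K$ be dyadic. On $I\times\mathbb R^3$,*

$$
\|g\|_{L^q_tL^r_x}\lesssim\|g\|_{\mathcal S(I)},\qquad
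\|g_L\,g'_K\|_{L^2_{t,x}}\lesssim LK^{-1/2}\|g_L\|_{\mathcal S(I)}\|g'_K\|_{\mathcal S(I)} .
$$

Define the densities

$$
\rho[g]=|g|^2,\qquad \mathbf p[g]=\operatorname{Im}(\bar g\nabla g),\qquad \Sigma[g]=\operatorname{Re}(\nabla g\otimes\nabla\bar g).
$$

If $(i\partial_t+\Delta)g=\sigma|g|^2g+e$, they satisfy

$$
\begin{aligned}
\partial_t\rho&=-2\operatorname{div}\mathbf p+2\operatorname{Im}(\bar ge),\\
\partial_t\mathbf p&=-2\operatorname{div}\Sigma+\tfrac12\nabla\Delta\rho-\tfrac\sigma2\nabla|g|^4+\operatorname{Re}(e\nabla\bar g-g\nabla\bar e).
\end{aligned}\tag{2.1}
$$

The next lemma lets us pair a momentum density with a rough multiplier using only half a derivative.

**Lemma 2.2.** *Let $X$ be a smooth vector field with $|X_j|\le1$ and $\partial_jX_j\ge-1$ for $j=1,2,3$. Then*

$$
\Big|\int X\cdot\bar g\,\nabla g'\,dx\Big|\lesssim\|g\|_{\mathcal B}\|g'\|_{\mathcal B}.
$$

*Proof.* It suffices to bound the contribution of $g_K$ and $g'_{K'}$ by $(KK')^{1/2}\|g_K\|_{L^2}\|g'_{K'}\|_{L^2}$. This is immediate if $K'\le K$.

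If $K'>K$, we integrate by parts. The only new terms are $\int|\partial_jX_j||g_K||g'_{K'}|$. On each unit segment parallel to the $j$-th axis,

$$
\int|\partial_jX_j|\,dx_j\le\int(\partial_jX_j+2)\,dx_j\le4 .
$$

For a function $h$ of one variable, $\sum_n\sup_{[n,n+1]}|h|^2\lesssim\|h\|_{L^2}^2+\|h\|_{L^2}\|h'\|_{L^2}$. We apply this in $x_j$ to $g_K$ and $g'_{K'}$, and conclude by the Cauchy–Schwarz inequality. ∎

## 3. Non-homogeneous estimates

In this section $w$ is a smooth solution on $[0,T]$ of

$$
(i\partial_t+\Delta)w=\sigma|w|^2w+e,\qquad\sigma\in\{0,1\},
$$

and we put

$$
a_0=\|w\|_{L^\infty_tL^2_x}+\|e\|_{L^1_tL^2_x},\qquad a_1=\|w\|_{L^\infty_t\mathcal B}+\|e\|_{L^1_t\mathcal B}.
$$

All implicit constants are absolute. We state the results first and then prove them.

**Proposition 3.1** (Bilinear estimate for large solutions). *Let $N$ be large, and let $\phi$ be a free solution with Fourier support in $\{|\xi-k|\le1\}$, where $\frac N2-1\le|k|\le2N+1$. Then*

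$$
\|\phi\,w_{\le N/16}\|_{L^2_{t,x}}\lesssim\big(N^{-1/2}a_0+N^{-1}a_1\big)\|\phi(0)\|_{L^2}.
$$

**Corollary 3.2.** *If $f$ is tame and $N$ is large, then*

$$
\sup_{h\in\mathbb R^3}\|Z_N\,w_{\le N/16}(\cdot+h)\|_{L^2_{t,x}}\lesssim N^{-2/5-\epsilon}\big(N^{-1/2}a_0+N^{-1}a_1\big).
$$

**Proposition 3.3** (Serre-type bound with forcing). *If $\sigma=1$ and $\|e\|_{L^1_t\mathcal B}\le1$, then*

$$
\int_0^T\!\!\int|w|^{14/3}\,dx\,dt\lesssim(1+a_0)^{2/3}(1+a_1)^2 .
$$

*Proof of Proposition 3.1.* Normalize $\|\phi(0)\|_{L^2}=1$ and put $D=Na_0^2+a_1^2$.

**Step 1: the Morawetz identity.** Let $X_g=\frac{x}{|x|}*|g|^2$ and

$$
\mathcal M(t)=\int X_\phi\cdot\mathbf p[w]+X_w\cdot\mathbf p[\phi]\,dx .
$$

The field $X_\phi$ is the gradient of a convex function and $|X_\phi|\le1$, so Lemma 2.2 applies to it. Moreover, $|X_w|\le a_0^2$ and $\|\mathbf p[\phi]\|_{L^1_x}\lesssim N$. Hence $|\mathcal M|\lesssim D$. For the same reasons, the terms of $\mathcal M'$ that contain $e$ have time integral $O(D)$.

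By (2.1), the remaining terms of $\mathcal M'$ are

$$
\begin{aligned}
&2\iint(\nabla^2|\cdot|)(x-y):\Big\{\Sigma[w](x)\rho[\phi](y)+\rho[w](x)\Sigma[\phi](y)-2\,\mathbf p[w](x)\otimes\mathbf p[\phi](y)\Big\}\,dx\,dy\\
&\qquad+8\pi\int|w|^2|\phi|^2+\frac\sigma2\int|w|^4\operatorname{div}X_\phi .
\end{aligned}
$$

The last two terms are nonnegative. The quadratic form in braces, evaluated at $\theta\in\mathbb R^3$, equals

$$
\tfrac12|\theta\cdot\Xi_x(y)|^2+\tfrac12\big|\theta\cdot\big(\bar\phi(y)\nabla w(x)+w(x)\nabla\bar\phi(y)\big)\big|^2,
$$

where $\Xi_x(y)=\phi(y)\nabla w(x)-w(x)\nabla\phi(y)$. Therefore

$$
\int_0^T\!\!\iint\frac{|(y-x)\times\Xi_x(y)|^2}{|x-y|^3}\,dy\,dx\,dt\lesssim D .\tag{3.1}
$$

**Step 2: restriction to the diagonal.** Here we use the unit size of the Fourier support. Fix $(t,x)$ and put

$$
R(y)=e^{-ik\cdot y}\,(y-x)\times\Xi_x(y).
$$

This field has Fourier support in the unit ball, so it is reproduced by convolution with a fixed Schwartz function. Also $\operatorname{curl}R(x)=-2e^{-ik\cdot x}\Xi_x(x)$. Hence

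$$
|\Xi_x(x)|\lesssim\int\langle x-y\rangle^{-10}|R(y)|\,dy\lesssim\Big(\int\frac{|R(y)|^2}{|x-y|^3}\,dy\Big)^{1/2}.
$$

Together with (3.1), this gives

$$
\|\phi\nabla w-w\nabla\phi\|_{L^2_{t,x}}\lesssim D^{1/2}.\tag{3.2}
$$

**Step 3: frequency projection.** Estimate (3.2) holds for every spatial translate of $\phi$. By Minkowski's inequality, it remains true if $w$ is convolved with a kernel of bounded $L^1$ norm.

Let $A_j$ be the multiplier with symbol

$$
-iN\,\frac{\xi_j-k_j}{|\xi-k|^2}\,\chi_0(8\xi/N).
$$

Since $|\xi-k|\approx N$ on its support, its kernel has bounded $L^1$ norm. For $W=w_{\le N/16}$ we have $\sum_j(\partial_j-ik_j)A_jW=NW$. Thus

$$
N\phi W=\sum_j\big(\phi\,\partial_jA_jW-A_jW\,\partial_j\phi\big)+\sum_jA_jW\,(\partial_j-ik_j)\phi .
$$

Let $\Gamma$ be the supremum of $\|\phi W\|_{L^2_{t,x}}$ over all normalized free solutions with Fourier support in $\{|\xi-k|\le1\}$. It is finite. The functions $(\partial_j-ik_j)\phi$ and their translates are free solutions with the same Fourier support and norm at most $1$. Hence $N\Gamma\lesssim D^{1/2}+\Gamma$, and we absorb the last term for large $N$. ∎

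*Proof of Corollary 3.2.* Translating $w$ does not change $a_0$ or $a_1$. Apply Proposition 3.1 to each $\phi_k$ in (1.2) and sum the squares. The remainder satisfies

$$
\|r_N\|_{L^2_tL^6_x}\|w_{\le N/16}\|_{L^\infty_tL^3_x}\lesssim N^{-3/2}a_0 .\qquad∎
$$

*Proof of Proposition 3.3.*

**Step 1: removing the forcing.** Define $b>0$ and $\gamma_\pm$ by

$$
b(t)^2=\|e(t)\|_{\mathcal B}+T^{-1},\qquad\gamma_\pm=2^{-1/2}\big(bw\mp ie/b\big).
$$

Since $\int b^2\le2$ and $\int b^{-2}\|e\|_{\mathcal B}^2\le1$,

$$
\int_0^T\|\gamma_\pm\|_{L^2}^2\,dt\lesssim1+a_0^2,\qquad\int_0^T\|\gamma_\pm\|_{\mathcal B}^2\,dt\lesssim1+a_1^2 .\tag{3.3}
$$

For $q\in\{\rho,\mathbf p,\Sigma\}$, set

$$
q^*(t)=q[w(t)]+\int_0^tq\big[e^{i(t-t')\Delta}\gamma_-(t')\big]dt'+\int_t^Tq\big[e^{i(t-t')\Delta}\gamma_+(t')\big]dt' .
$$

Each $q$ is a real quadratic form, so polarization gives

$$
q[\gamma_+]-q[\gamma_-]=\frac{d}{ds}\,q[w-ise]\Big|_{s=0}.
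$$

The right side is exactly the contribution of $e$ to $\partial_tq[w]$. In $\partial_tq^*$ it is cancelled by the endpoint terms of the two integrals.

Let $\ell\ge1$, and write $g^\#=\sum_{n\in\mathbb Z^3}g(\cdot+\ell n)$. On the torus $\mathbb T_\ell=\mathbb R^3/\ell\mathbb Z^3$ put

$$
\rho=\ell^{-3}+(\rho^*)^\#,\qquad\mathbf p=(\mathbf p^*)^\#,\qquad\Sigma=(\Sigma^*)^\#,\qquad\Pi=(|w|^4)^\# .
$$

These functions are smooth in $x$, because the densities lie in $W^{m,1}(\mathbb R^3)$ for every $m$. By (2.1) they satisfy the exact conservation laws

$$
\partial_t\rho=-2\operatorname{div}\mathbf p,\qquad\partial_t\mathbf p=-2\operatorname{div}\Sigma+\tfrac12\nabla\Delta\rho-\tfrac12\nabla\Pi .\tag{3.4}
$$

The mass $M=\int_{\mathbb T_\ell}\rho$ is constant, and $M\lesssim1+a_0^2$ by (3.3).

For $\theta\in\mathbb R^3$, the Cauchy–Schwarz inequality over all components and translates gives $|\frac12\theta\cdot\nabla\rho+i\theta\cdot\mathbf p|^2\le\rho\,(\Sigma\theta\cdot\theta)$. Equivalently, as quadratic forms,

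$$
2\Sigma-\tfrac12\nabla^2\rho\ \ge\ 2\,\frac{\mathbf p\otimes\mathbf p}{\rho}-\tfrac12\rho\,\nabla^2\log\rho .\tag{3.5}
$$

**Step 2: the multiplier.** We use the following theorem of Li [Li]. For every smooth positive function $h$ of mean $1$ on a flat torus, there is a unique smooth $\psi$ of mean $0$ with $I+\nabla^2\psi>0$ and $\det(I+\nabla^2\psi)=h$.

Choose $\psi(t)$ so that $H=I+\nabla^2\psi$ satisfies

$$
\det H=\ell^3\rho/M .\tag{3.6}
$$

The matrix $\rho H^{-1}$ is a constant multiple of the cofactor matrix of $H$, so its rows are divergence free. The linearization of (3.6) is therefore a multiple of $\operatorname{div}(\rho H^{-1}\nabla\,\cdot)$, which is invertible between Hölder spaces of mean-zero functions. By the implicit function theorem, $\psi$ is $C^1$ in $t$.

Since $\partial_j^2\psi\ge-1$ and $\psi$ is periodic, $|\partial_j\psi|\le\ell$. Lemma 2.2 thus applies to $X=\nabla\psi/\ell$. Unfolding the periodization and using (3.3), we obtain

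$$
\mathcal M(t):=\int_{\mathbb T_\ell}\mathbf p\cdot\nabla\psi,\qquad|\mathcal M(t)|\lesssim\ell\,(1+a_1^2).\tag{3.7}
$$

By (3.4) and integration by parts,

$$
\mathcal M'=\int\big(2\Sigma-\tfrac12\nabla^2\rho\big):H+\int\mathbf p\cdot\nabla\partial_t\psi+\frac12\int\Pi\operatorname{tr}H-\int\big(2\operatorname{tr}\Sigma+\tfrac32\Pi\big).\tag{3.8}
$$

The last integral is at most a constant $C_*$ which depends on $w$, $e$ and $T$, but not on $\ell$.

**Step 3: two sign conditions.** Differentiating (3.6) in time gives

$$
\operatorname{div}(\rho H^{-1}\nabla\partial_t\psi)=-2\operatorname{div}\mathbf p .
$$

Put $G=\int\rho H^{-1}\nabla\partial_t\psi\cdot\nabla\partial_t\psi$. Testing against $\partial_t\psi$, we get

$$
G=-2\int\mathbf p\cdot\nabla\partial_t\psi\le2G^{1/2}\Big(\int\frac{H\mathbf p\cdot\mathbf p}\rho\Big)^{1/2}.
$$

It follows that

$$
\int\mathbf p\cdot\nabla\partial_t\psi=-\frac G2\ge-2\int\frac{H\mathbf p\cdot\mathbf p}{\rho}.\tag{3.9}
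$$

Next write $H^{-1}=(H^{ij})$ and differentiate the logarithm of (3.6) twice in space. With the summation convention,

$$
\partial_k\partial_l\log\rho=H^{ij}\partial_i\partial_jH_{kl}-\operatorname{tr}(H^{-1}\partial_kH\,H^{-1}\partial_lH).
$$

The traces form a Gram matrix in $(k,l)$, so their contraction with $H_{kl}$ is nonnegative. Since $\partial_i(\rho H^{ij})=0$,

$$
-\int\rho\,\nabla^2\log\rho:H\ge\int\rho\,H^{ij}\,\partial_iH_{kl}\,\partial_jH_{kl}\ge0 .\tag{3.10}
$$

**Step 4: conclusion.** By (3.5), (3.9) and (3.10), the first two terms of (3.8) have nonnegative sum. The arithmetic–geometric mean inequality gives $\operatorname{tr}H\ge3\ell(\rho/M)^{1/3}$. Since $\rho\ge|w|^2$,

$$
\mathcal M'\ge\tfrac32\,\ell M^{-1/3}\int_{\mathbb R^3}|w|^{14/3}\,dx-C_* .
$$

Integrate over $[0,T]$, use (3.7), divide by $\ell$, and let $\ell\to\infty$. ∎

## 4. The multilinear estimates

Fix a tame $f$ and a large dyadic $N_0$. Put

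$$
E=N_0^{6/5},\qquad J=E^{5/6}\log E,\qquad\Lambda=E^{7/3},\qquad c_K=E^{1/2}K^{-1}+K^{-9/10}.
$$

Let $u=u^{(n)}$ with $2^n>N_0$. From now until the end of Section 5, $z_N$ and $Z_N$ occur only for $N_0<N\le2^n$. Define

$$
y=\sum_{N\le\Lambda}z_N,\qquad\zeta=\sum_{N>\Lambda}z_N,\qquad v=u-y-\zeta,\qquad w=v+y .
$$

Then $v(0)=P_{\le N_0}f$ and

$$
(i\partial_t+\Delta)v=(i\partial_t+\Delta)w=F(w)+e,\qquad e=F(w+\zeta)-F(w).
$$

Implicit constants may depend on $f$, but not on $N_0$, $n$ or $T$. We write $\lessapprox$ when a power of $\log E$ is also allowed. Conservation of mass gives $\|v\|_{L^\infty_tL^2_x}+\|w\|_{L^\infty_tL^2_x}\lesssim1$.

Throughout this section we work on $[0,T]$ and assume

$$
\mathcal E(t):=\tfrac12\|\nabla v(t)\|_{L^2}^2+\tfrac14\|w(t)\|_{L^4}^4\le E,\tag{H1}
$$

$$
\|v\|_{L^5_{t,x}}^5\le J,\tag{H2}
$$

$$
\sup_h\|Z_N\,v_{\le N/16}(\cdot+h)\|_{L^2_{t,x}}\le N^{-9/10}\quad\text{for all }N.\tag{H3}
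$$

In particular, $\|v_K\|_{L^\infty_tL^2_x}\lesssim E^{1/2}K^{-1}$.

We let $\mathfrak m$ denote any function of the form

$$
\mathfrak m=\mu*_x\Big(|v|+\sum_N|z_N|\Big),
$$

where $\mu$ is a positive measure whose mass is bounded by an absolute constant. The measure may change from line to line. Each of $u,v,w,y,\zeta$, and each of their frequency projections, is dominated by such a function.

The product bounds below are uniform under spatial translations of either factor. Hence they also hold after either factor is convolved with a measure of bounded mass.

**Lemma 4.1** (Products with the free wave). *We have $\|\mathfrak mZ_N\|_{L^2_{t,x}}\lesssim N^{-4/5}$. Moreover, $\mathfrak m^2|Z_N|\le\mathfrak m\,\alpha_N+\beta_N$, where*

$$
\|\alpha_N\|_{L^2_{t,x}}\lesssim N^{-9/10}+E^{1/2}N^{-7/5},\qquad
\|\beta_N\|_{L^1_tL^2_x}+\|\beta_N\|_{L^{10/7}_{t,x}}\lesssim N^{-6/5}.
$$

*Proof.* Write $\mathfrak m=\mathfrak m'+\mathfrak m''$, where $\mathfrak m''=\mu*\sum_{L>N/32}|z_L|$. Take $\alpha_N=2\mathfrak m'|Z_N|$ and $\beta_N=2(\mathfrak m'')^2|Z_N|$. Hölder's inequality and (A1) give the bounds for $\beta_N$, and also $\|\mathfrak m''Z_N\|_{L^2_{t,x}}\lesssim N^{-4/5}$.

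There are three contributions to $\alpha_N$.

* That of $v_{\le N/16}$ is bounded by (H3).
* That of $v_{>N/16}$ is $\lesssim\|v_{>N/16}\|_{L^\infty_tL^2_x}\|Z_N\|_{L^2_tL^\infty_x}\lesssim E^{1/2}N^{-7/5}$.
* For the free solutions $z_L$ with $L\le N/32$, Corollary 3.2 gives
$$
N^{-2/5}\sum_{L\le N/32}\big(N^{-1/2}L^{-2/5}+N^{-1}L^{1/10}\big)\lesssim N^{-9/10}.
$$

Finally, $E^{1/2}N^{-7/5}\le N^{-4/5}$ because $N>N_0$. This proves the first assertion. ∎

Let $\eta>0$ be a small absolute constant. By (H2), we can split $[0,T]$ into $O(J)$ intervals $I$ with $\|v\|_{L^5(I\times\mathbb R^3)}\le\eta$, with equality except possibly on the last one. For large $N_0$ we then have $\|\mathfrak m\|_{L^5(I\times\mathbb R^3)}\le C\eta$, where $C$ is absolute.

**Lemma 4.2** (Strichartz bounds). *On each such interval, $\|v_K\|_{\mathcal S(I)}\lesssim\min(1,c_K)$. Consequently, for $(q,r)$ as in Lemma 2.1, on $[0,T]$ we have*

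$$
\|v_K\|_{L^q_tL^r_x}\lesssim J^{1/q}\min(1,c_K),\qquad\|\mathfrak m\|_{L^2_tL^\infty_x}\lesssim J^{1/2}E^{1/4}.\tag{4.1}
$$

*Proof.* On $I$ we have $\|F(u)\|_{L^{10/7}_{t,x}}\le C\eta^2\|u\|_{L^{10/3}_{t,x}}$. Lemma 2.1 then gives $\|u\|_{\mathcal S(I)}+\|v\|_{\mathcal S(I)}\lesssim1$.

For $K\ge2$ we have $P_KF(u_{\le K/16})=0$ and

$$
|F(u)-F(u_{\le K/16})|\lesssim\mathfrak m^2|v_{>K/16}|+\mathfrak m^2\sum_{N\ge K/32}|P_{>K/16}z_N| .\tag{4.2}
$$

By Lemma 4.1, the last sum contributes $O(c_K)$ in $L^{10/7}(I\times\mathbb R^3)$.

Let $Y=\sup_Kc_K^{-1}\|v_K\|_{\mathcal S(I)}$, which is finite by smoothness. Since $\sum_{K'\ge K/32}c_{K'}\lesssim c_K$, we obtain $Y\le C_f+C\eta^2Y$ with $C$ absolute. Hence $Y\lesssim1$.

Summing over the intervals gives the first bound in (4.1). The second follows from (A1) and Bernstein's inequality $\|v_K\|_{L^\infty_x}\lesssim K^{1/2}\|v_K\|_{L^6_x}$, because $\sum_KK^{1/2}\min(1,c_K)\lesssim E^{1/4}$. ∎

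**Lemma 4.3** (Products with the remainder). *For every $K$,*

$$
\|\mathfrak m\,v_K\|_{L^2_{t,x}}\lesssim J^{1/2}K^{1/2}c_K^2\log(2K)+J^{1/5}E^{1/2}K^{-29/25}.\tag{4.3}
$$

*Proof.* For $L\le K$, apply Lemmas 2.1 and 4.2 on each interval. Since $Lc_L$ is increasing,

$$
\|v_Lv_K\|_{L^2_{t,x}}\lesssim J^{1/2}LK^{-1/2}c_Lc_K\le J^{1/2}K^{1/2}c_K^2 .
$$

For $L>K$ we use $\|v_L\|_{L^2_tL^\infty_x}\|v_K\|_{L^\infty_tL^2_x}\lesssim J^{1/2}L^{1/2}c_Lc_K$. Summing over $L$ gives the first term of (4.3).

For the free waves, Hölder's inequality, Lemma 2.1 and $c_K\le2E^{1/2}K^{-9/10}$ give

$$
\|z_Lv_K\|_{L^2_{t,x}}\lesssim E^{1/2}\min\big(L^{-2/5}K^{-1},\ J^{1/2}L^{3/5}K^{-7/5}\big).
$$

When $L>K$ the first entry is the smaller one, so Lemma 2.1 is not needed there. The sum over $L$ is $\lesssim E^{1/2}(K^{-1})^{3/5}(J^{1/2}K^{-7/5})^{2/5}$, which is the second term. ∎

**Lemma 4.4** (The forcing term). *We have*

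$$
\|e\|_{L^1_t\mathcal B}\lessapprox E^{-4/15},\qquad\int_0^T\Big|\int e\,\partial_t\bar v\,dx\Big|\,dt\lessapprox E^{19/20}.
$$

*Proof.* Put $\bar K=\max(K,\Lambda)$. We claim that $P_Ke=P_Ke^K$ for a function $e^K$ satisfying

$$
|e^K|\le\mathfrak m\,\alpha+\beta,\qquad\|\alpha\|_{L^2_{t,x}}\lesssim\bar K^{-9/10},\qquad\|\beta\|_{L^1_tL^2_x}\lesssim\bar K^{-6/5}.\tag{4.4}
$$

If $K<64\Lambda$, take $e^K=e$. Then $|e|\lesssim\mathfrak m^2|\zeta|$, and (4.4) follows from Lemma 4.1, since $E^{1/2}N^{-7/5}\le N^{-9/10}$ for $N\ge E$.

If $K\ge64\Lambda$, take $e^K=e-F(u_{\le K/16})+F(w_{\le K/16})$. Here $w_{>K/16}=v_{>K/16}$, so

$$
|e^K|\lesssim\mathfrak m^2|\zeta_{>K/16}|+\mathfrak m\,|\zeta_{\le K/16}|\,|v_{>K/16}| .
$$

Lemma 4.1 handles the first term. For the second,

$$
\|\zeta_{\le K/16}\,v_{>K/16}\|_{L^2_{t,x}}\lesssim\Lambda^{-2/5}E^{1/2}K^{-1}\le K^{-1}.
$$

This proves (4.4).

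By (4.1) and (4.4),

$$
\|e\|_{L^1_t\mathcal B}\lesssim J^{1/2}E^{1/4}\sum_KK^{1/2}\bar K^{-9/10}\lessapprox E^{2/3}\Lambda^{-2/5}=E^{-4/15}.
$$

For the second assertion, write $\partial_tv=i\Delta v-iF(u)$. We have $\iint|e||F(u)|\lesssim\|\zeta\|_{L^\infty_{t,x}}J\lesssim1$. Also $\int e\,\Delta\bar v=\sum_K\int e^K\Delta\bar v_K$. By (4.3), (4.4) and $K^{1/2}c_K^2\lesssim EK^{-13/10}$, this sum contributes at most a constant times

$$
\begin{aligned}
&\sum_KK^2\Big(\bar K^{-9/10}\|\mathfrak m\,v_K\|_{L^2_{t,x}}+\bar K^{-6/5}E^{1/2}K^{-1}\Big)\\
&\qquad\lessapprox E^{17/12}\Lambda^{-1/5}+E^{2/3}\Lambda^{-3/50}+E^{1/2}\Lambda^{-1/5}\lesssim E^{19/20}.\qquad∎
\end{aligned}
$$

## 5. The deterministic bootstrap

**Proposition 5.1.** *If $N_0$ is large enough depending on $f$, then (H1)–(H3) imply the same bounds with the right-hand sides halved.*

*Proof.*

**Step 1: the estimates of Section 3.** By (H1) and (A1),

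$$
\|w\|_{L^\infty_t\mathcal B}+\|y\|_{L^\infty_t\mathcal B}\lesssim E^{1/4}+\Lambda^{1/10}\lesssim E^{1/4}.
$$

By Lemma 4.4, $\|e\|_{L^1_t\mathcal B}\le1$. Thus $a_0\lesssim1$ and $a_1\lesssim E^{1/4}\le N_0^{1/2}$, both for $w$ and for the free solution $y$. Proposition 3.3 gives

$$
\iint|w|^{14/3}\lesssim E^{1/2}.\tag{5.1}
$$

Corollary 3.2 gives

$$
\sup_h\Big(\|Z_Nw_{\le N/16}(\cdot+h)\|_{L^2_{t,x}}+\|Z_Ny_{\le N/16}(\cdot+h)\|_{L^2_{t,x}}\Big)\lesssim N^{-9/10-\epsilon}.\tag{5.2}
$$

Since $v=w-y$ and $N>N_0$, estimate (5.2) improves (H3).

**Step 2: the $L^5$ norm.** Let $I$ be an interval of the partition with $\|v\|_{L^5(I\times\mathbb R^3)}=\eta$. Take $L=C_1E$ with $C_1$ a large constant. Lemma 4.2 and Bernstein's inequality give

$$
\|v_{>L}\|_{L^5(I\times\mathbb R^3)}\le C\big(E^{1/2}L^{-1/2}+L^{-2/5}\big)\le\eta/2 .
$$

Moreover, $\|v_{\le L}\|_{L^\infty_{t,x}}\lesssim L^{1/2}E^{1/2}\lesssim E$. Hence

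$$
\eta^5\lesssim\int_I\!\int|v_{\le L}|^5\lesssim E^{1/3}\int_I\!\int|v|^{14/3}.
$$

We sum over $I$ and use (5.1) together with $\|y\|_{L^{14/3}_{t,x}}\lesssim1$. This yields $\|v\|_{L^5_{t,x}}^5\lesssim E^{5/6}$, which improves (H2).

**Step 3: the energy.** By (A1), $\mathcal E(0)\lesssim1+N_0^{6/5-2\epsilon}$, so $\mathcal E(0)\le E/4$. Since $-\Delta v+F(w)=i\partial_tv-e$,

$$
\mathcal E'=-\operatorname{Re}\int e\,\partial_t\bar v+\operatorname{Re}\int F(w)\,\partial_t\bar y .
$$

Lemma 4.4 controls the first term.

For the second, fix $N_0<N\le\Lambda$ and take $Z_N=N^{-2}\Delta z_N$. Let the subscripts $<$ and $>$ denote $P_{\le N/16}$ and $P_{>N/16}$. The function $F(w_<)$ is orthogonal to $Z_N$. Hence the contribution of $z_N$ to $\int_0^T|\mathcal E'|$ is $\lesssim I_N+II_N+III_N$, where

$$
I_N=N^2\!\iint|w_<|^2|v_>||Z_N|,\qquad II_N=N^2\!\iint|v_>|^3|Z_N|,\qquad III_N=N^2\!\iint\mathfrak m^2|y_>||Z_N| .
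$$

In this range of $N$ we have $c_N\lesssim E^{1/2}N^{-1}$.

*The term $III_N$.* The Cauchy–Schwarz inequality and Lemma 4.1 give

$$
III_N\lesssim N^{2/5}\le E^{14/15}.
$$

*The term $II_N$.* By (4.1) and $N>E^{5/6}$,

$$
II_N\le N^2\|Z_N\|_{L^4_tL^\infty_x}\|v_>\|_{L^4_tL^3_x}^3\lessapprox E^{17/8}N^{-7/5}\le E^{23/24}.
$$

*The term $I_N$ for $N\le E^{16/15}$.* We use Hölder's inequality with $\frac{19}{20}\cdot\frac12+\frac{21}{20}\cdot\frac3{14}+\frac3{10}=1$, followed by (5.2), (5.1) and (4.1):

$$
\begin{aligned}
I_N&\le N^2\,\|w_<Z_N\|_{L^2_{t,x}}^{19/20}\,\|Z_N\|_{L^\infty_{t,x}}^{1/20}\,\|w_<\|_{L^{14/3}_{t,x}}^{21/20}\,\|v_>\|_{L^{10/3}_{t,x}}\\
&\lesssim N^{9/8}\,E^{9/80}\,J^{3/10}E^{1/2}N^{-1}\lessapprox N^{1/8}E^{69/80}\le E^{239/240}.
\end{aligned}
$$

*The term $I_N$ for $N>E^{16/15}$.* By (5.2) and (4.3),

$$
I_N\le N^2\|w_<Z_N\|_{L^2_{t,x}}\|w_<v_>\|_{L^2_{t,x}}\lessapprox E^{17/12}N^{-2/5}+E^{2/3}N^{-3/50}\lesssim E^{99/100}.
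$$

There are $O(\log E)$ values of $N$. Therefore $\int_0^T|\mathcal E'|\lessapprox E^{239/240}$, which improves (H1) for large $N_0$. ∎

*Proof of Theorem 1.3.* Fix $N_0$ as in Proposition 5.1. The finitely many $n$ with $2^n\le N_0$ are covered by the scattering theory for smooth data [GV].

For the other $n$, the quantities in (H1)–(H3) are continuous in $T$, and the bounds hold for small $T$. By Proposition 5.1 they hold for all $T$. This gives the uniform $L^5$ bound for positive times.

It remains to gain regularity, and we now allow constants to depend on $E$. Let $\phi$ be a free solution with $\|\phi(0)\|_{L^2}=1$. As in Lemma 4.3,

$$
\|v_L\phi_K\|_{L^2_{t,x}}+\|z_L\phi_K\|_{L^2_{t,x}}\lesssim\min(L^{-2/5},L^{3/5}K^{-1/2}).
$$

Summing over $L$ gives $\|\mathfrak m\,\phi_K\|_{L^2_{t,x}}\lesssim K^{-1/5}$.

For $K\ge4N_0$ we have $v_K(0)=0$. Duhamel's formula, (4.2), and Lemmas 4.1 and 4.3 then give

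$$
|\langle v_K(t),\phi(t)\rangle|\lesssim\big(\|\mathfrak m\,v_{>K/16}\|_{L^2_{t,x}}+K^{-9/10}\big)\|\mathfrak m\,\phi_K\|_{L^2_{t,x}}+K^{-6/5}\lesssim K^{-11/10}.
$$

Thus $v$ is bounded in $H^{21/20}$, uniformly in $n$ and $t\ge0$. The same holds for $u-e^{it\Delta}u(0)=v-e^{it\Delta}P_{\le N_0}f$.

Negative times follow from the symmetry $u(t)\mapsto\bar u(-t)$, since $\bar f$ is also tame. ∎

## 6. Probabilistic estimates

*Proof of Theorem 1.4.* Write $S=\frac25+4\epsilon$. For either choice of $Z_N$ associated with $f^\omega$, we have a finite sum $Z_N=\sum_kg_k\varphi_k$. The $\varphi_k$ are deterministic free solutions with the Fourier supports required in (A2), and $\sum_k\|\varphi_k(0)\|_{L^2}^2\lesssim N^{-2S}$.

Put $s_N=(\sum_k|\varphi_k|^2)^{1/2}$. Minkowski's inequality, Bernstein's inequality on unit balls and Lemma 2.1 give

$$
\|s_N\|_{L^q_tL^r_x}\lesssim N^{-S}\quad\text{for all }(q,r)\text{ as in (A1)}.
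$$

The Marcinkiewicz–Zygmund inequality gives $\|Z_N(t,x)\|_{L^p_\omega}\lesssim_ps_N(t,x)$ for every $p<\infty$.

Fix $p\ge6$ with $\epsilon(p-1)\ge5$. By Minkowski's inequality, each of the random variables

$$
\|Z_N(0)\|_{L^2},\qquad\|Z_N\|_{L^2_tL^p_x},\qquad\|Z_N\|_{L^p_{t,x}},\qquad\big\||Z_N|^ps_N^{1-p}\big\|_{L^2_tL^6_x}
$$

has expectation $O(N^{-S})$. In the last one, the function is defined to be $0$ where $s_N=0$. By Markov's inequality and the Borel–Cantelli lemma, almost surely all four are at most $N^{-S+\epsilon}$ for large $N$.

The space-time Fourier support of $Z_N$ lies in $\{|\xi|\le2N,\ |\tau|\le4N^2\}$. Bernstein's inequality therefore gives

$$
\|Z_N\|_{L^2_tL^\infty_x}+\|Z_N\|_{L^\infty_{t,x}}\lesssim N^{5/p}N^{-S+\epsilon}\le N^{-2/5-2\epsilon}.
$$

The same bound holds in $L^\infty_tL^2_x$ and $L^2_tL^6_x$ by Lemma 2.1. Interpolation between these four norms proves (A1).

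Finally, we have pointwise

$$
|Z_N|\le N^\epsilon s_N+N^{-\epsilon(p-1)}|Z_N|^ps_N^{1-p}.
$$

This proves (A2), with $\phi_k=N^\epsilon\varphi_k$ and $r_N$ equal to the last term. ∎

## 7. Conclusion: proof of the main theorem

*Proof of Theorem 1.1.* By Theorem 1.4, almost surely $f^\omega$ is tame and belongs to $H^S$. Fix such an $\omega$, and let $u^{(n)}$ be the corresponding solutions of Theorem 1.3.

Let $u,u'\in C_tL^2_x\cap L^5_{t,x}$ be two solutions of (1.1). By interpolation they belong to $L^{10/3}_{t,x}$ locally in time. Split the time axis into finitely many intervals on which both $L^5$ norms are small. Applying the Strichartz estimates on each interval in turn gives

$$
\|u-u'\|_{L^\infty_tL^2_x\cap L^{10/3}_{t,x}}\le C\big(\|u\|_{L^5_{t,x}},\|u'\|_{L^5_{t,x}}\big)\,\|u(0)-u'(0)\|_{L^2}.\tag{7.1}
$$

This proves uniqueness.

By (7.1) and Theorem 1.3, the sequence $u^{(n)}$ converges in $L^\infty_tL^2_x\cap L^{10/3}_{t,x}$ to some $u\in C(\mathbb R;L^2)$. Fatou's lemma gives $u\in L^5_{t,x}$. Hence $F(u^{(n)})\to F(u)$ in $L^{10/7}_{t,x}$, and $u$ solves (1.1) with datum $f^\omega$. This proves statement 1.

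The function $e^{-it\Delta}u(t)-f^\omega$ is continuous in $L^2$. It has limits $u_\pm$ in $L^2$ as $t\to\pm\infty$, because $F(u)\in L^{10/7}(\mathbb R\times\mathbb R^3)$. By Theorem 1.3 it is also bounded in $H^{21/20}$. By interpolation, the continuity and both limits hold in $H^1$, which is statement 2.

The same interpolation shows that

$$
u^{(n)}-e^{it\Delta}P_{\le2^n}f^\omega\longrightarrow u-e^{it\Delta}f^\omega\quad\text{in }L^\infty(\mathbb R;H^1).
$$

Since $P_{\le2^n}f^\omega\to f^\omega$ in $H^S$, statement 3 follows. ∎
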